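\documentclass[preprint,12pt,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Dsl{\slash\hspace{-0.65em}D}

\begin{document}

\title{Higgs couplings and mass-independent flavor bounds on a fermiophobic sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider theories in which one doublet gives mass to the fermions and a fermiophobic sector shares in the breaking of electroweak symmetry. Flavor limits on the resulting Yukawa enhancement are usually derived for one charged scalar, and they disappear when that scalar is made heavy. We derive limits that hold for every charged spectrum. For any set of elementary scalar multiplets, the one-loop excess in $B$ meson mixing is bounded below in terms of the Higgs couplings and one diagonal element of the charged mass matrix. That element can be replaced by $m_h^2$ in multi-doublet models whose potential is convex in the bilinears. A QCD inequality gives the same limit on the Yukawa coupling in stable bosonic Technicolor at large $N$, with all resonances included. In both cases a mixing excess below 25\% (10\%) implies $\kappa_f\le1.24$ (1.14) whatever the masses, and $\kappa_f=\sqrt2$ requires an excess of at least 64\%. We also show that, for any number of doublets and any potential, the CKM-independent ratio ${\rm BR}(B_s\to\mu^+\mu^-)/\Delta M_s$ cannot exceed its standard model value by more than 0.4\% at leading order.
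\end{abstract}

\maketitle

\section{Introduction}

The discovery of a scalar at 125~GeV has not established that one field is responsible for all of electroweak symmetry breaking (EWSB). Tree-level flavor violation is absent if a single doublet $\Phi$ couples to the standard model (SM) fermions \cite{gw}, and this leaves room for a fermiophobic sector that contributes to the $W$ and $Z$ masses. Examples are further doublets, the triplets of Georgi and Machacek \cite{gm}, bosonic Technicolor (BTC) \cite{btc} and induced EWSB \cite{induced,chang}. In all of them the vacuum expectation value ({\it vev}) of $\Phi$ is below 246~GeV, so its Yukawa couplings are larger than in the SM.

The enhanced couplings are shared by charged scalars, which contribute to $B$ meson mixing. Luo, Luo and Wang \cite{llw} studied this effect in the BTC chiral Lagrangian. They found that an equal sharing of the weak scale between the two sectors is allowed if the charged scalar is heavier than 500~GeV, and they used that point to study a Higgs boson with strongly modified couplings. Limits of the same kind exist for two doublets \cite{gfitter}, many doublets \cite{grossman}, general multiplets \cite{ck,hl} and the Georgi-Machacek model \cite{hkl}. Their numerical limits refer to one dominant or degenerate charged state and weaken indefinitely as its mass grows.

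Two earlier results connect the charged states to the Higgs boson. Coupling sum rules hold in general scalar sectors \cite{sumrules}, but they do not fix the masses that enter a loop. In the BTC chiral Lagrangian, a non-negative quartic coupling bounds the charged mass by $m_hv/f$, where $f$ is the techni-pion decay constant \cite{chang}; the stability of that coupling was studied in Ref.~\cite{carone}. This mass relation assumes a single pole. It loses its validity at the small $f$ that Higgs data require, where the charged state reaches the scale of the other resonances.

In this paper we remove the assumption on the spectrum. The mixing amplitude is a monotonic functional of the charged propagator of $\Phi$, and the existence of a light Higgs boson with non-standard couplings bounds that propagator from below at every momentum. In the second section we derive these bounds for elementary and for strongly coupled sectors. In the third section we turn them into flavor constraints and prove an inequality between mixing and rare decays. Numerical consequences follow in the fourth section, and the last section concludes. We work throughout at one electroweak loop, with a common QCD factor for the SM and the new contributions.

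\section{Theory Setup and Realizations}

We begin with any set of colorless elementary multiplets and any gauge invariant potential. Neither CP nor custodial symmetry is assumed. Collect the canonically normalized fields in a real vector $\varphi$ with electrically neutral {\it vev} $w$, and define $U=\sqrt2\,(T^1+iT^2)$ on the complexified field space. For neutral $\varphi$ the kinetic term contains $\frac14g^2W^+W^-\|U\varphi\|^2$. Hence $\|Uw\|=v=246$~GeV, and $G=Uw/v$ is the charged Goldstone direction.

Let $e$ be the unit vector along the charged component of $\Phi$, and let $f'=v\sin\theta$ be the {\it vev} of $\Phi$, so that $\langle e|G\rangle=\sin\theta$. The charged mass matrix ${\cal M}^2$ annihilates $G$. Its other eigenvectors $H_i$ have masses $M_i$, and they couple to quarks as $G$ does, multiplied by
\beq
\xi_i=\langle e|H_i\rangle/\sin\theta .
\eeq
The function that will control the flavor observables is
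\beq
\zeta(Q^2)=Q^2F(Q^2),\qquad F(Q^2)=\sum_i\frac{|\xi_i|^2}{Q^2+M_i^2},
\eeq
where $Q$ is a Euclidean momentum.

The Higgs boson $h$ is a real neutral unit eigenvector $n$ of the mass matrix. We write its $W$ couplings as $m_W^2W^+W^-(1+2\kappa_Wh/v+\kappa_{2W}h^2/v^2)$, and denote its scalar and pseudoscalar Yukawa couplings in SM units by $\kappa_f$ and $\tilde\kappa_f$. Setting $\varphi=w+hn$ gives
\beq
\kappa_W=\langle G|Un\rangle,\qquad \kappa_{2W}=\|Un\|^2,\qquad
\kappa_f+i\tilde\kappa_f=\langle e|Un\rangle/\sin\theta .
\label{kappas}
\eeq
The first expression is real. Its imaginary part is proportional to $w^TT^3n$, which vanishes because $n$ is orthogonal to the neutral Goldstone boson.

For any charged vector $\chi$ orthogonal to $G$, the Cauchy-Schwarz inequality in the basis $H_i$ reads
\beq
\frac{|\langle e|\chi\rangle|^2}{\sin^2\theta}\le F(Q^2)\,\langle\chi|Q^2+{\cal M}^2|\chi\rangle .
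\eeq
The choice $\chi=e-\sin\theta\,G$ gives the familiar one-pole bound on a positive spectral sum,
\beq
\zeta\ge\frac{\cot^2\theta\;Q^2}{Q^2+\bar M^2},\qquad
\bar M^2=\frac{\langle e|{\cal M}^2|e\rangle}{\cos^2\theta}.
\label{mean}
\eeq
A more useful choice is the charged $SU(2)$ partner of the Higgs boson, $\chi=Un-\kappa_WG$. With Eq.~(\ref{kappas}) it gives
\beq
\zeta\ge\frac{|\Delta|^2Q^2}{c^2Q^2+\mu^2},
\label{master}
\eeq
where
\beq
\Delta=\kappa_f-\kappa_W+i\tilde\kappa_f,\qquad c^2=\kappa_{2W}-\kappa_W^2,\qquad
\mu^2=\langle Un|{\cal M}^2|Un\rangle .
\eeq
Both bounds are equalities when there is only one physical charged scalar.

The scale $\mu$ is not the mass of a heavy state. To see this, take doublets $\Phi_a$ and neutral singlets $S$, and write the potential as $V(K,S)$ with $K_{ab}=\Phi_a^\dagger\Phi_b$. Charged fields enter $K$ quadratically, so ${\cal M}^2=\partial V/\partial K$. Differentiating $V$ twice along $w+hn$, the chain rule gives
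\beq
m_h^2=\mu^2+V''[X,X],\qquad X=(dK/dh,\;dS/dh),
\label{mu}
\eeq
where $V''$ is the Hessian in the variables $(K,S)$. For doublets alone, $V''[X,X]$ is a combination of quartic couplings times $v^2$. It does not grow when the mass parameters are raised.

We call the model {\it convex} if $V''\ge0$ at the vacuum. This covers any Hermitian doublet mass matrix supplemented by a sum of squares of real combinations of the bilinears, for instance $\sum_a\lambda_aK_{aa}^2$ with $\lambda_a\ge0$. Convexity is an assumption and does not follow from boundedness below. It implies $\mu\le m_h$. Since $\kappa_{2W}\le1$ for doublets and singlets, we also have $c^2\le\bar c^2\equiv1-\kappa_W^2$. If $\bar c=0$, then $\chi=0$ and $|\kappa_f|=1$. Otherwise we set $M=m_h/\bar c$ and $\xi=|\Delta|/\bar c$, and use Eq.~(\ref{master}) together with $\kappa_f\le|\kappa_W|+|\Delta|$. It follows that whenever $\kappa_f>1$ there exist $\xi$ and $M\ge m_h$ such that
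\beq
\zeta\ge\frac{\xi^2Q^2}{Q^2+M^2}\ \ \text{for all }Q,\qquad
\kappa_f\le\sqrt{1-\frac{m_h^2}{M^2}}+\xi\,\frac{m_h}{M}.
\label{pole}
\eeq
The pole $(\xi,M)$ need not be a particle of the theory. Without convexity the same statement holds with $\mu$ in place of $m_h$.

We now show that Eq.~(\ref{pole}) also holds in BTC, without using the chiral Lagrangian. Take two techni-flavors in the fundamental representation of $SU(N)$, with equal Yukawa couplings and zero vacuum angle. With $(\sigma,\vec\pi)$ the four components of $\Phi$, the Euclidean Lagrangian contains
\beq
\bar\psi\big[\Dsl+y(\sigma+i\gamma_5\vec\tau\cdot\vec\pi)\big]\psi
+\frac{Z_0}{2}\big[(\partial\sigma)^2+(\partial\vec\pi)^2\big]
+\frac{m_0^2}{2}(\sigma^2+\vec\pi^2)+\frac{\lambda_0}{4}(\sigma^2+\vec\pi^2)^2 .
\eeq
We use a chirally symmetric regulator and drop power corrections in the cutoff. Stability at large field requires $\lambda_0\ge0$. We take $N\to\infty$ with $y^2N$, $\lambda_0N$ and the 't~Hooft coupling fixed \cite{largeN}. The techni-fermion mass $m=yf'$ is not assumed to be small. In this limit the inverse propagators of $\Phi$ are
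\begin{align}
D_\sigma^{-1}&=Z_0Q^2+m_0^2+3\lambda_0f'^2-y^2\Pi_S(Q),\\
D_\pi^{-1}&=Z_0Q^2+m_0^2+\lambda_0f'^2-y^2\Pi_P(Q),
\end{align}
where $\Pi_S$ and $\Pi_P$ are the connected correlators of $\bar\psi\psi$ and $\bar\psi i\gamma_5\tau^3\psi$.

To compare them we use the method of QCD inequalities \cite{ineq}, in the momentum space form that Witten applied to the vector and axial currents. Let ${\cal S}=(\Dsl+m)^{-1}$, so that $\gamma_5{\cal S}\gamma_5={\cal S}^\dagger$. Diagrams with two fermion loops are suppressed by $1/N$, and therefore
\beq
\Pi_S(x)=-2\langle{\rm tr}\,{\cal S}(x,0){\cal S}(0,x)\rangle,\qquad
\Pi_P(x)=2\langle{\rm tr}\,{\cal S}(x,0){\cal S}^\dagger(0,x)\rangle .
\eeq
The operator $E=({\cal S}+{\cal S}^\dagger)/2=m/(m^2-\Dsl^{\,2})$ is positive and commutes with $\gamma_5$, while ${\cal S}-E$ anticommutes with $\gamma_5$. The difference of the correlators is thus $4\langle{\rm tr}\,E(x,0)E(0,x)\rangle$, and its Fourier transform is
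\beq
\Pi_P(Q)-\Pi_S(Q)=\frac{4}{\rm Vol}\Big\langle{\rm Tr}\big(E\;e^{iQx}Ee^{-iQx}\big)\Big\rangle\ge0 .
\eeq
The sign follows because the trace is that of a product of two positive operators and the gauge measure is positive. Together with $\lambda_0\ge0$, this gives $D_\sigma\le D_\pi$ at every $Q>0$.

Both propagators have positive spectral representations. The Ward identity fixes the Goldstone residue of $D_\pi$ to be $Z_G=f'^2/v^2$. Since the quarks couple to $\Phi$ with strength $m_q/f'$, the other residues of $D_\pi$ are $Z_G\xi_i^2$, and the Higgs residue of $D_\sigma$ is $Z_G\kappa_f^2$. Dropping the remaining positive terms in $D_\sigma$, we obtain
\beq
\frac1{Q^2}+F(Q^2)\ge\frac{\kappa_f^2}{Q^2+m_h^2},
\label{star}
\eeq
where $F$ now runs over the infinite tower of resonances.

It remains to pass from Eq.~(\ref{star}) to Eq.~(\ref{pole}). Put $a=\kappa_f^2-1>0$ and $u=aQ^2-m_h^2$. For $u>0$, Eq.~(\ref{star}) says
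\beq
\frac1F\le B\equiv\frac{1}{a^2}\Big[u+(1+\kappa_f^2)m_h^2+\frac{\kappa_f^2m_h^4}{u}\Big].
\eeq
The function $B$ is convex in $Q^2$. The function $1/F$ is concave for all $Q^2>0$, because $2F'^2\le FF''$ by the Cauchy-Schwarz inequality. Hence there is a straight line that lies above $1/F$ for all $Q^2>0$ and below $B$ for $u>0$. Its slope is positive because $F\to0$ at infinity, and is at most $1/a$ because $B\sim Q^2/a$. Write the slope as $(1-z^2)/a$ with $0\le z<1$. The highest line of this slope below $B$ is
\beq
L=\frac{1-z^2}{a}\,Q^2+\frac{(\kappa_f+z)^2}{a^2}\,m_h^2,
\eeq
since $B-L=(zu-\kappa_fm_h^2)^2/(a^2u)$ has infimum zero. Therefore $F\ge1/L=\xi^2/(Q^2+M^2)$, with
\beq
\xi^2=\frac{a}{1-z^2},\qquad M^2=\frac{(\kappa_f+z)^2}{a(1-z^2)}\,m_h^2 .
\eeq
For these values $\sqrt{1-m_h^2/M^2}=(1+\kappa_fz)/(\kappa_f+z)$ and $\xi m_h/M=a/(\kappa_f+z)$. The two terms add up to $\kappa_f$, which proves Eq.~(\ref{pole}). The case $z=0$ is the single-pole relation of Ref.~\cite{chang} at vanishing quartic coupling.

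\section{Flavor constraints on the Yukawa enhancement}

The box diagrams for $B_d$ and $B_s$ mixing with charged scalars are known \cite{box,ck}. We keep the loop momentum unintegrated, so that the sum over states can be done first. In Feynman gauge, with external momenta and light quark masses neglected, the two-scalar boxes contain $[(Q^2+m_W^2)^{-1}+F]^2$ and the $W$-scalar boxes are linear in $F$. After the SM part is removed, the relative shift $\delta_M=\Delta M/\Delta M^{\rm SM}-1$ is
\beq
\delta_M=\frac{m_t^2}{I_S}\int_0^\infty\frac{dQ^2}{(Q^2+m_t^2)^2}
\left[Q^4F^2+\frac{2Q^4F+8m_W^2Q^2F}{Q^2+m_W^2}\right].
\eeq
Here $x=m_t^2/m_W^2$, and
\beq
I_S=1-\frac{9}{x-1}-\frac{6}{(x-1)^2}+\frac{6x^2\ln x}{(x-1)^3}
\eeq
is the SM box function \cite{il} divided by $x/4$. The shift is the same for $B_d$ and $B_s$, and the mixing phases are unchanged.

In BTC the connected higher-point functions of $\Phi$ are suppressed by $1/N$, so the same formula applies to the tower of resonances. There we also drop the corrections to the $W$ propagator, which are of order $g^2N/16\pi^2$ and were studied in Ref.~\cite{fs}.

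With $t=Q^2/m_t^2$ and $r=1/x$, define the normalized average $\langle{\cal O}\rangle=\int_0^\infty dt\,{\cal O}(t)/(1+t)^2$. Then
\beq
\delta_M=\frac{\langle2\omega\zeta+\zeta^2\rangle}{I_S},\qquad \omega=1+\frac{3r}{t+r}.
\label{dm}
\eeq
For one pole, with $s=M^2/m_t^2$, this becomes
\beq
\delta_1(\xi,M)=\frac{2\xi^2J_1(s)+\xi^4J_2(s)}{I_S},
\eeq
where
\begin{align}
J_0(s)&=\Big\langle\frac{t}{t+s}\Big\rangle=\frac{s\ln s-s+1}{(s-1)^2},\nonumber\\
J_1(s)&=\Big\langle\frac{\omega t}{t+s}\Big\rangle=J_0(s)+3r\,\frac{J_0(r)-J_0(s)}{s-r},\\
J_2(s)&=\Big\langle\frac{t^2}{(t+s)^2}\Big\rangle=\frac{s+1}{(s-1)^2}-\frac{2s\ln s}{(s-1)^3}.\nonumber
\end{align}
The functions $2J_1$ and $J_2$ coincide with the $W$-scalar and two-scalar box functions used in Ref.~\cite{llw}.

Equation~(\ref{dm}) increases when the non-negative function $\zeta$ increases pointwise. For every elementary sector, Eqs.~(\ref{mean}) and (\ref{master}) therefore give
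\beq
\delta_M\ge\delta_1(\cot\theta,\bar M),\qquad
\delta_M\ge\delta_1\big(|\Delta|/c,\;\mu/c\big).
\label{general}
\eeq
The first inequality extends any exclusion region in the plane of $\sin\theta$ and the charged mass, such as that of Ref.~\cite{llw}, to arbitrary spectra. The second says that a difference between the fermion and $W$ couplings of the Higgs boson forces a minimum excess in $B$ mixing.

Suppose now that the data require $\delta_M\le\delta$. The largest coupling allowed for a single pole is
\beq
\xi_{\max}^2(M)=\frac{\delta\,I_S}{J_1+\sqrt{J_1^2+\delta\,I_SJ_2}} .
\eeq
The pole in Eq.~(\ref{pole}) must obey this limit. We conclude that, in convex models and in stable large-$N$ BTC,
\beq
\boxed{\ \kappa_f\le\max_{M\ge m_h}{\cal K}(M),\qquad
{\cal K}(M)=\sqrt{1-\frac{m_h^2}{M^2}}+\xi_{\max}(M)\,\frac{m_h}{M}\ }
\label{main}
\eeq
No parameter of the fermiophobic sector appears on the right. The maximum is finite and is reached at finite $M$. Indeed, at fixed $\xi/M$ the one-pole $\zeta$ increases with $M$, so $\xi_{\max}/M$ is a decreasing function. At large $M$ it falls like $M^{-1/2}$, and ${\cal K}$ tends to 1 from above.

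The bound cannot be improved within convex models. Take two doublets in a basis where only $\Phi_1$ has a {\it vev}, with $\Phi=\sin\theta\,\Phi_1+\cos\theta\,\Phi_2$ and
\beq
V=M^2\Phi_2^\dagger\Phi_2+\lambda\Big(\Sigma^\dagger\Sigma-\frac{v^2}{2}\sin^2\gamma\Big)^2,\qquad
\Sigma=\cos\gamma\,\Phi_2-\sin\gamma\,\Phi_1 .
\eeq
There is one charged scalar, with mass $M$ and $\xi=\cot\theta$. As $\lambda$ grows, the light CP-even state becomes orthogonal to $\Sigma$. Its mass tends to $M\sin\gamma$ and its Yukawa coupling to $\cos\gamma+\xi\sin\gamma$, which saturates Eq.~(\ref{pole}).

We turn to the rare decays mediated by the $Z$ penguin, for elementary sectors. The $Z$ couplings of the charged states now matter. We assume that $\langle A|T^3|A'\rangle=\frac12\delta_{AA'}$, where $A$ and $A'$ run over $G$ and the $H_i$ with $\xi_i\ne0$. This holds for any number of doublets and neutral singlets with any potential, and for the Georgi-Machacek model; the analogous property in $Z\to b\bar b$ is discussed in Ref.~\cite{hl}. The $ZH_i^+H_j^-$ vertices are then diagonal with the doublet value, and the $WZH_i$ vertices, proportional to $\langle H_i|2T^3-1|G\rangle$, vanish.

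Each state therefore adds the two-doublet contribution $(x/8)|\xi_i|^2J_0(s_i)$ \cite{penguin} to the functions $Y$ and $X$ that govern the $\mu^+\mu^-$ and $\nu\bar\nu$ modes. We drop terms suppressed by $m_B^2$ or by squared lepton masses over squared scalar masses. With $\epsilon=\langle\zeta\rangle\ge0$,
\beq
{\cal R}_{\mu\mu}\equiv\frac{{\rm BR}(B_q\to\mu^+\mu^-)}{{\rm BR}^{\rm SM}}=\Big(1+\frac{\epsilon}{I_Y}\Big)^2,\qquad
{\cal R}_{\nu\nu}=\Big(1+\frac{\epsilon}{I_X}\Big)^2 .
\eeq
The ratio ${\cal R}_{\nu\nu}$ applies to $K_L\to\pi^0\nu\bar\nu$ and to the short-distance rate of $B\to K^{(*)}\nu\bar\nu$. The SM functions \cite{il} are
\beq
I_Y=\frac{x-4}{x-1}+\frac{3x\ln x}{(x-1)^2},\qquad
I_X=\frac{x+2}{x-1}+\frac{(3x-6)\ln x}{(x-1)^2}.
\eeq
For $m_t(m_t)=162.7$~GeV one has $x=4.10$, $I_S=2.249$, $I_Y=1.838$ and $I_X=2.893$.

The penguin and the box are averages over the same measure, so they can be compared for all spectra at once. Since $\omega\ge1$ and $\epsilon^2\le\langle\zeta^2\rangle$, Eq.~(\ref{dm}) gives $I_S\delta_M\ge2\epsilon+\epsilon^2$. Using $I_X>1$, we find
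\beq
1\le{\cal R}_{\nu\nu}\le1+\frac{I_S}{I_X}\,\delta_M=1+0.78\,\delta_M .
\label{nunu}
\eeq

The muonic mode needs more care because $I_Y<I_S$. Let $b=I_S/I_Y=1.2237$ and $k=I_S/I_Y^2=0.6657$, so that
\beq
I_S{\cal R}_{\mu\mu}=I_S+2b\epsilon+k\epsilon^2 .
\eeq
The variable $q=1/(1+t)$ is uniformly distributed on $(0,1)$, and $\omega\ge1+3rq$ because $r<1$. Hence $\omega\ge b-d$, with $d=\max(b-1-3rq,\,0)$. Since $\zeta\ge0$,
\begin{align}
I_S(1+\delta_M)&\ge I_S+2b\epsilon+\langle(\zeta-d)^2\rangle-\langle d^2\rangle\nonumber\\
&\ge I_S{\cal R}_{\mu\mu}+(\epsilon-\langle d\rangle)^2-k\epsilon^2-\langle d^2\rangle\nonumber\\
&\ge I_S{\cal R}_{\mu\mu}-\frac{k}{1-k}\langle d\rangle^2-\langle d^2\rangle .
\end{align}
In the last step we minimized over $\epsilon$. The two averages are elementary:
\beq
\langle d\rangle=\frac{(b-1)^2}{6r}=0.0342,\qquad \langle d^2\rangle=\frac{(b-1)^3}{9r}=0.0051 .
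\eeq
The subtracted terms add up to less than $0.0075$. Dividing by $I_S$, we obtain
\beq
1\le{\cal R}_{\mu\mu}\le\frac{\Delta M}{\Delta M^{\rm SM}}+0.004 .
\label{mumu}
\eeq
Equations~(\ref{nunu}) and (\ref{mumu}) do not require convexity. They hold for all masses, mixings and phases.

\section{Phenomenological Consequences}

The room for an excess in $\Delta M_s$ depends mainly on $V_{cb}$. Reference~\cite{dms} quotes $\Delta M_s^{\rm SM}=18.19~{\rm ps}^{-1}$ for the inclusive value, with a 5\% uncertainty, against a measured $17.766(6)~{\rm ps}^{-1}$. This gives $\delta_M<0.10$ at two standard deviations. To allow for the exclusive value as well, the same reference adopts $\delta_M\le0.25$.

Table~\ref{tab} evaluates Eq.~(\ref{main}) for these two cases and for a future sensitivity of 5\%. The maximum over $M$ is broad, and the present limits are
\beq
\kappa_f\le1.24\quad(\delta_M\le0.25),\qquad \kappa_f\le1.14\quad(\delta_M\le0.10).
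\eeq

\begin{table}[h]
\begin{tabular}{c|ccccc|c}
\hline
$s=M^2/m_t^2$ & 2 & 4 & 8 & 16 & 32 & bound on $\kappa_f$\\
$M$ (GeV) & 230 & 325 & 460 & 651 & 920 & \\
\hline
$J_1$ & 0.5256 & 0.3681 & 0.2461 & 0.1579 & 0.0978 & \\
$J_2$ & 0.2274 & 0.1448 & 0.0867 & 0.0493 & 0.0269 & \\
\hline
${\cal K}$, $\delta=0.25$ & 1.218 & 1.239 & 1.231 & 1.213 & 1.192 & 1.24\\
${\cal K}$, $\delta=0.10$ & 1.086 & 1.130 & 1.140 & 1.136 & 1.127 & 1.14\\
${\cal K}$, $\delta=0.05$ & 1.015 & 1.071 & 1.090 & 1.093 & 1.090 & 1.10\\
\hline
\end{tabular}
\caption{The function ${\cal K}(M)$ of Eq.~(\ref{main}) for $x=4.10$ and $m_h^2/m_t^2=0.59$.}
\label{tab}
\end{table}

The benchmark of Ref.~\cite{llw} is $\theta=\pi/4$, which corresponds to $\kappa_f=\sqrt2$. Inverting Eq.~(\ref{main}), this value requires $\delta_M\ge0.64$, with the minimum near $s=2$. The value $\kappa_f=2$ requires $\delta_M\ge3.4$, with the minimum near $s=1$. Thus, once $m_h=125$~GeV is imposed, no choice of heavy masses and no set of additional resonances can make either value compatible with $B$ mixing in the two classes considered.

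In convex models Eq.~(\ref{general}) also bounds the complex difference $\Delta$, through $|\Delta|\le\xi_{\max}(M)\,m_h/M$ at $M=m_h/\bar c$. For $\delta_M\le0.25$ this gives $|\Delta|\le0.55$ for any $\kappa_W$, and $|\Delta|\le0.29$ if $|\kappa_W|\ge0.95$. The CP-odd Yukawa coupling obeys the same limits, which rest on a CP-even observable and cannot be evaded by cancellations of the kind possible in electric dipole moments. The top and $W$ loops in $h\to\gamma\gamma$ cancel at $\kappa_f\simeq4.5\,\kappa_W$. For $\kappa_f\ge1$ this needs $|\Delta|>0.77$, so mixing alone rules out the cancellation.

Direct measurements are at present numerically tighter than Eq.~(\ref{main}). For example, CMS finds $\kappa_t=0.91^{+0.06}_{-0.07}$ \cite{cms}. Such fits rely on assumptions about the Higgs width and the loop-induced couplings, whereas Eq.~(\ref{main}) takes only the Higgs mass from the LHC. The two can be used together. A measured enhancement above the flavor bound would exclude all convex models and stable large-$N$ BTC at once. In a general multi-doublet model it would force $\mu>m_h$, and by Eq.~(\ref{mu}) a negative combination of quartic couplings.

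Equation~(\ref{mumu}) gives a test that is free of CKM input. The ratio $R_s={\rm BR}(B_s\to\mu^+\mu^-)/\Delta M_s$ was introduced by Buras \cite{buras} because $V_{ts}$ and the decay constant cancel in it. We have shown that
\beq
R_s\le1.004\,R_s^{\rm SM}.
\eeq
The SM itself shows that the constant cannot be lowered below 1. With $R_s^{\rm SM}=(2.130^{+0.083}_{-0.053})\times10^{-10}$~ps \cite{buras}, the branching ratio cannot exceed $3.8\times10^{-9}$, up to the 4\% uncertainty of that input. A larger value would exclude every multi-doublet model with a single Yukawa doublet, as well as the Georgi-Machacek model, within the approximations above. Similarly, Eq.~(\ref{nunu}) limits the enhancement of the $\nu\bar\nu$ rates to 20\%.

These numbers are leading order results. QCD corrections to the charged scalar diagrams \cite{nlo}, and top and scalar loops in the Higgs mass relation, will shift them. In particular, the margin of 0.4\% is a property of the one-loop functions and is not an estimate of the theoretical error. We have not established Eq.~(\ref{star}) at finite $N$.

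\section{Conclusions}

We have derived flavor constraints on a fermiophobic source of EWSB that do not depend on the details of its spectrum. For arbitrary elementary multiplets, the excess in $B$ mixing is bounded below by a function of the Higgs couplings and the single scale $\mu$, and the bound is saturated by one charged scalar. For convex multi-doublet models, and for stable bosonic Technicolor at large $N$, the Higgs mass alone closes the heavy mass region that earlier flavor analyses left open. The Yukawa coupling is then at most 1.24 times its SM value, or 1.14 times with the inclusive $V_{cb}$. The same representation ties the rare decays to mixing, and shows that additional fermiophobic doublets can lower ${\rm BR}(B_s\to\mu^+\mu^-)/\Delta M_s$ but cannot raise it appreciably.

\end{document}
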